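\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=27mm,right=27mm,top=26mm,bottom=27mm]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title[Uniform bipartite Ramsey bounds]{Bipartite Ramsey bounds that are uniform in the number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
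\begin{abstract}
Let $b_q(t)$ denote the $q$-color bipartite Ramsey number of $K_{t,t}$. Person proved that density $p\le1/2$ forces $K_{t,t}$ in a bipartite graph with $128p^{-t}$ vertices in each class. We improve both the constant and the exponent, uniformly in $p$. The constant can be replaced by $1+10p$ for every $t$, which is optimal up to the coefficient of $p$. With $q=1/p$ and an absolute constant $A$, it suffices to have $(A\ln q)^mq^{t-m(m+1)/2}$ vertices in each class whenever $t\ge(Aq\ln q)^m$. Thus $b_q(t)\le q^t+10q^{t-1}$ always, $b_q(t)=O(q^{t-1}\ln q)$ for $t\ge Aq\ln q$, and $b_q(t)\le q^{t-(1/2-o(1))(\log_qt)^2}$ as $q$ and $\log_qt$ tend to infinity. For two colors we get $b_2(t)\le6\cdot2^t$ for all $t$, and $b_2(t)\le2^{t-0.076(\log_2t)^2}$ for large $t$.
\end{abstract}

\maketitle

\noindent\textbf{AI disclosure.}
This paper, including its proofs, was produced by an AI system. It has not been checked by a human.

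\section{Introduction}

Bipartite Ramsey numbers go back to Beineke and Schwenk~\cite{BS}. For $s\le t$, let $b(s,t)$ be the least $n$ for which a monochromatic $K_{s,t}$ appears in every two-coloring of the edges of $K_{n,n}$. Let $b_q(t)$ be the corresponding number for $K_{t,t}$ and $q$ colors. The best lower bound for two colors, due to Hattingh and Henning~\cite{HH}, is $b_2(t)\ge(\sqrt2/\e-o(1))t2^{t/2}$.

Upper bounds are usually obtained from the densest color, which leads to the Zarankiewicz problem; see Irving~\cite{Irving}. Throughout, a bipartite graph $G$ has classes $V_1,V_2$ of sizes $n_1,n_2$, and its density is $e(G)/(n_1n_2)$. A copy of $K_{s,t}$ is understood to have its $s$ vertices in $V_1$, and $z(n_1,n_2;s,t)$ is the largest number of edges in a graph with no such copy.

By the argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, density $p\le1/2$ forces $K_{t,t}$ once both classes have $O(tp^{-t})$ vertices. Thomason~\cite{Thomason} showed that $b(s,t)\le2^s(t-1)+1$. F\"uredi~\cite{Furedi} proved that
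\begin{equation}\label{eq:furedi}
 z(n,n;s,t)\le(t-s+1)^{1/s}n^{2-1/s}+sn^{2-2/s}+sn\qquad(2\le s\le t),
\end{equation}
and Nikiforov~\cite{Nikiforov} slightly improved the error terms and gave a spectral version. For $s=t$, inequality~\eqref{eq:furedi} shows that $(1+o(1))p^{-t}$ vertices suffice, but only if $pt^2\to0$. For two colors, Conlon~\cite{Conlon} obtained $b(s,t)\le(1+o_{s\to\infty}(1))2^s(t-s+2\log_2s)$.

Three preprints of 2026 go further. Mubayi~\cite{Mubayi} showed that $2^{41}[p(1-p)]^{-20}p^{-t}$ vertices in each class suffice, for every $p\in(0,1)$. Independently, Person~\cite{Person1} showed that $128p^{-t}$ vertices suffice for all $p\le1/2$ and all $t$. Person~\cite{Person2} then lowered the exponent for each \emph{fixed} density. In particular,\begin{equation}\label{eq:person}
 b_q(t)\le q^{t-(\log_2t)^2/(1000h_q^2)},\qquad h_q=\lceil(q/2)^{3/2}\rceil,
\end{equation}
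when $t$ is large in terms of $q$. That proof needs $t\ge2^{25h_q}$. To our knowledge, $128p^{-t}$ has remained the best bound of the form $O(p^{-t})$ that is valid for all $p\le1/2$ and all $t$.

We improve its constant first. The result covers all densities and unbalanced bicliques as well.

\begin{theorem}[Density bound]\label{thm:density}
Let $1\le s\le t$ be integers, let $0<p<1$, and put $\eta=2p/(1-p)$. If $G$ has density at least $p$ and
\[
 \frac{2p+\eta}{n_1}+\frac{t-s+1+\eta}{n_2}\le p^s,
\]
then $G$ contains $K_{s,t}$. In particular, if $p\le1/2$ and $\min\{n_1,n_2\}\ge(1+10p)p^{-t}$, then $G$ contains $K_{t,t}$.
\end{theorem}

Projective planes show that a constant valid for all $t$ cannot be smaller than $1+(1-o(1))p$ as $p\to0$; see Section~\ref{sec:closing}. Our second result lowers the exponent as soon as $t$ is a little larger than $1/p$.

\begin{theorem}[Uniform saving]\label{thm:uniform}
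Put $A=10^9$. Let $0<p\le1/2$ and $q=1/p$, and let $m,t$ be positive integers with $t\ge(Aq\ln q)^m$. If $G$ has density at least $p$ and
\[
 \min\{n_1,n_2\}\ge(A\ln q)^m\,q^{\,t-m(m+1)/2},
\]
then $G$ contains $K_{t,t}$.
\end{theorem}

So the saving in the exponent starts at $t$ of order $q\ln q$, rather than at $t$ exponential in $q^{3/2}$. For large $q$ it grows like $(\ln t)^2/(2\ln^2q)$, where~\eqref{eq:person} gives order $(\ln t)^2/q^3$.

For a fixed density the same argument can be optimized. Let $H$ be the binary entropy function, to base $2$, and put
\begin{equation}\label{eq:cp}
 \psi_p(u)=H(p)-(1-u)H\Bigl(\frac{p-u}{1-u}\Bigr),\qquad
 c(p)=\sup_{0<\kappa<u<p}\frac{u-\kappa}{2\psi_p(u)\log_2(1/\kappa)}.
\end{equation}
Here $\psi_p(u)>0$, because $\psi_p(0)=0$ and $\psi_p'(u)=\log_2\frac{1-u}{p-u}>0$.

\begin{theorem}[Fixed density]\label{thm:fixed}
Fix $0<p<1$ and $0<c<c(p)$, and let $t$ be sufficiently large. If $G$ has density at least $p$ and $\min\{n_1,n_2\}\ge p^{-t+c(\log_2t)^2}$, then $G$ contains $K_{t,t}$.
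\end{theorem}

For fixed $p$ this improves the constant in~\cite{Person2}, not the order of the saving. For two colors our results read as follows.

\begin{corollary}\label{cor:two}
We have $b(s,t)\le2^s(t-s+6)$ for all $1\le s\le t$, and in particular $b_2(t)\le6\cdot2^t$. For sufficiently large $t$ we have $b_2(t)\le2^{t-0.076(\log_2t)^2}$.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm:density} and~\ref{thm:fixed} with $p=1/2$ to the majority color. Here $\eta=2$, and the choice $u=1/3$, $\kappa=1/10$ gives
\[
 c(1/2)\ge\frac{7/30}{(\log_23-2/3)\log_210}>0.0764.\qedhere
\]
\end{proof}

Both of our arguments build on earlier ones. The proof of Theorem~\ref{thm:density} passes repeatedly to the link of an edge, as Mubayi~\cite{Mubayi} does. We replace his potential function by a linear inequality that is carried from step to step by a singular value estimate. The proofs of Theorems~\ref{thm:uniform} and~\ref{thm:fixed} follow the scheme of Person~\cite{Person2}. The start by dependent random choice, the light columns, and the rounds in which a common set of rows is discarded are all taken from there. What is new is the count in Lemma~\ref{lem:compare}, which remains efficient at small densities, a starting rectangle with only $O(t)$ rows, and the combination with the linear inequality.

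\subsection{Organization of the paper}
Section~\ref{sec:basics} collects three elementary lemmas, and Section~\ref{sec:overview} explains how they are used. Theorem~\ref{thm:density} is proved in Section~\ref{sec:density}, and Theorems~\ref{thm:uniform} and~\ref{thm:fixed} in Section~\ref{sec:saving}. Section~\ref{sec:closing} contains consequences and says what remains open.

\section{Auxiliary lemmas}\label{sec:basics}

We call the vertices of $V_1$ \emph{rows} and those of $V_2$ \emph{columns}. We write $d_x$ for the degree of $x$, $N(T)$ for the set of common neighbors of $T$, and $z_+=\max\{z,0\}$. The first lemma is the count of~\cite{KST}.

\begin{lemma}[Averaging]\label{lem:average}
If $G$ has density at least $p$ and $T$ is a uniformly random $j$-subset of $V_2$, where $1\le j\le n_2$, then $\E|N(T)|\ge n_1(p-j/n_2)_+^j$.
\end{lemma}
\begin{proof}
A row $x$ lies in $N(T)$ with probability $\binom{d_x}j/\binom{n_2}j\ge((d_x-j)_+/n_2)^j$. Sum over $x$ and apply Jensen's inequality.
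\end{proof}

\begin{lemma}[Singular value estimates]\label{lem:spectral}
Let $\lambda$ be the largest singular value of the biadjacency matrix of $G$. Then $e(G)\le\lambda\sqrt{n_1n_2}$. Moreover, with all sums running over the edges $xy$ with $x\in V_1$ and $y\in V_2$,
\[
 \sum e(N(y),N(x))\ge\lambda^4,\quad
 \sum d_xd_y\le\lambda^3\sqrt{n_1n_2},\quad
 \sum d_x\le\lambda^2n_2,\quad
 \sum d_y\le\lambda^2n_1.
\]
\end{lemma}
\begin{proof}
Let $Z$ be the matrix, and let $\one$ denote an all-one vector. Then $e(G)=\one^{\mathsf T}Z\one$. The four sums are equal to $\operatorname{tr}((ZZ^{\mathsf T})^2)$, $\one^{\mathsf T}Z^{\mathsf T}ZZ^{\mathsf T}\one$, $\|Z\one\|^2$ and $\|Z^{\mathsf T}\one\|^2$, respectively.
\end{proof}

The last lemma trades exact containment in a random set for near containment in a smaller one.

\begin{lemma}[Comparing two random sets]\label{lem:compare}
Let $t,K,B,x,h,a$ be positive integers such that
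\begin{equation}\label{eq:order}
 B+K\le t,\qquad a\le h\le x\le B-a,
\end{equation}
and
\begin{equation}\label{eq:binom}
 \binom ta\binom{B-h}{B-x-a}\ge\binom{B+K}{B-x}.
\end{equation}
Let $U$ be a set of size $t+B$, and let $W$ and $W'$ be uniformly random subsets of $U$ of sizes $B-h$ and $B+K$. Then every $D\subseteq U$ with $|D|\le B-x$ satisfies
\[
 \Prob(|D\setminus W|\le a)\ge\Prob(D\subseteq W').
\]
\end{lemma}
\begin{proof}
Put $d=|D|$. If $d\le a$, the left side is $1$. Otherwise, by symmetry,
\[
 \Prob(|D\setminus W|=a)=\frac{\binom{t+h}a\binom{B-h}{d-a}}{\binom{t+B}d},
 \qquad
 \Prob(D\subseteq W')=\frac{\binom{B+K}d}{\binom{t+B}d}.
\]
It therefore suffices to show that $f(d)=\binom ta\binom{B-h}{d-a}/\binom{B+K}d$ is at least $1$ for $a\le d\le B-x$. The function $f$ is positive in this range, and
\[
 \frac{f(d+1)}{f(d)}=\frac{d+1}{d+1-a}\Bigl(1-\frac{K+h-a}{B+K-d}\Bigr).
\]
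Both factors are positive and nonincreasing in $d$. Hence $f$ is log-concave and takes its minimum at an endpoint. Now $f(a)\ge1$ because $B+K\le t$, and $f(B-x)\ge1$ is~\eqref{eq:binom}.
\end{proof}

\section{Proof overview}\label{sec:overview}

Fix $p\in(0,1)$. For real $r\ge1$ and $\beta_1,\beta_2\ge0$, let $\cB_{s,t}(r,\beta_1,\beta_2)$ be the assertion that every bipartite graph without $K_{s,t}$ satisfies
\begin{equation}\label{eq:linear}
 e(G)\le p\Bigl(1-\frac1r\Bigr)n_1n_2+\frac{p^{1-r}}r(\beta_1n_2+\beta_2n_1).
\end{equation}
Dividing by $n_1n_2$, we see that~\eqref{eq:linear} has the following consequence:
\begin{equation}\label{eq:use}
 \text{if }\ \frac{\beta_1}{n_1}+\frac{\beta_2}{n_2}<p^r,\ \text{ then the density of $G$ is less than $p$.}
\end{equation}
One may think of~\eqref{eq:linear} as the tangent, at density $p$, to the bound $(\beta_1/n_1+\beta_2/n_2)^{1/r}$ on the density. It applies to graphs of every size and density, so we can add it up over the links of all edges without sorting them into cases. Lemma~\ref{lem:spectral} turns the sum into an inequality of the same form for $K_{s+1,t+1}$. The coefficients $\beta_1,\beta_2$ grow by at most $rp^{r-1}$, and these increments are summable.

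To lower the exponent, we start with $t-L$ columns that have at least $2t$ common rows. For this we need only $O(tq^{t-L})$ vertices, where $q=1/p$. The remaining $L$ columns are added in rounds. Suppose that the columns chosen so far have $t+B$ common rows; we call $B$ the \emph{surplus}. We find many new columns that are adjacent to $t+x$ of these rows, with $x$ of order $pB$. Lemma~\ref{lem:compare} then gives a set of $t+h$ rows on which many columns have at most $a$ non-neighbors. Any $\ell$ of these columns leave a surplus of $h-\ell a$.

For small $p$, condition~\eqref{eq:binom} says roughly that $(t/a)^a\ge q^{h-a}$. This permits $\ell\approx1+\log_q(t/a)$. The surplus shrinks by a factor of about $q$ in each round, so round $i$ has $t/a\approx q^i$ and adds $i+1$ columns. Thus $m$ rounds allow $L=m(m+3)/2$. The factor $t$ in the starting size is smallest when $t$ is as small as possible, that is, about $q^m$. We run the rounds for that value of $t$ and use~\eqref{eq:linear} to pass to all larger values.

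\section{Proof of the density bound}\label{sec:density}

For $r\ge1$ put $\delta_r=(r(1-p)+p)p^{r-1}$. Then $\delta_1=1$, and hence
\begin{equation}\label{eq:sum}
 \sum_{r=2}^\infty\delta_r=\frac1{1-p}+\frac p{1-p}-1=\eta.
\end{equation}

\begin{lemma}[The link step]\label{lem:step}
The assertion $\cB_{s,t}(r,\beta_1,\beta_2)$ implies $\cB_{s+1,t+1}(r+1,\beta_1+\delta_r,\beta_2+\delta_r)$.
\end{lemma}
\begin{proof}
Let $G$ contain no $K_{s+1,t+1}$. We may assume that $G$ has an edge. Put $\alpha=p(1-1/r)$ and $\gamma_i=\beta_ip^{1-r}/r$.

Consider an edge $xy$ with $x\in V_1$. There is no $K_{s,t}$ between $N(y)\setminus\{x\}$ and $N(x)\setminus\{y\}$. Exactly $d_x+d_y-1$ of the edges between $N(y)$ and $N(x)$ contain $x$ or $y$. Therefore
\begin{align*}
 e(N(y),N(x))&\le\alpha(d_x-1)(d_y-1)+\gamma_1(d_x-1)+\gamma_2(d_y-1)+d_x+d_y-1\\
 &\le\alpha d_xd_y+(\gamma_1+1-\alpha)d_x+(\gamma_2+1-\alpha)d_y.
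\end{align*}
Sum over all edges, apply Lemma~\ref{lem:spectral}, and divide by $\lambda^2n_1n_2$. With $\sigma=\lambda/\sqrt{n_1n_2}$ this gives
\[
 \sigma^2\le\alpha\sigma+\frac{\gamma_1+1-\alpha}{n_1}+\frac{\gamma_2+1-\alpha}{n_2}.
\]
We have $\sigma^2\ge2p\sigma-p^2$ and $2p-\alpha=p(r+1)/r$. We also have $r(\gamma_i+1-\alpha)=p^{1-r}(\beta_i+\delta_r)$. It follows that
\[
 \sigma\le p\Bigl(1-\frac1{r+1}\Bigr)+\frac{p^{-r}}{r+1}\Bigl(\frac{\beta_1+\delta_r}{n_1}+\frac{\beta_2+\delta_r}{n_2}\Bigr).
\]
The density of $G$ is at most $\sigma$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
If $s=1$, the hypothesis gives $pn_2\ge t$, so some row has degree at least $t$. Let $s\ge2$ and put $k=t-s+1$.

In a graph without $K_{2,k+1}$, two rows have at most $k$ common neighbors. Hence
\[
 \sum_{y\in V_2}(d_y-1)_+^2\le\sum_{y\in V_2}d_y(d_y-1)\le kn_1^2.
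\]
By the Cauchy--Schwarz and AM--GM inequalities, such a graph has at most
\[
 n_2+n_1\sqrt{kn_2}\le\frac p2n_1n_2+n_2+\frac k{2p}n_1
\]
edges. This is $\cB_{2,k+1}(2,2p,k)$. Applying Lemma~\ref{lem:step} $s-2$ times, we obtain
\begin{equation}\label{eq:final-linear}
 \cB_{s,t}(s,\,2p+\eta',\,k+\eta'),\qquad\text{where}\quad\eta'=\sum_{r=2}^{s-1}\delta_r<\eta
\end{equation}
by~\eqref{eq:sum}. The first statement now follows from~\eqref{eq:use}. For the second, note that $1+2p+2\eta\le1+10p$ when $p\le1/2$.
\end{proof}

\section{Proof of the savings in the exponent}\label{sec:saving}

We first run the rounds with general parameters. The proof follows the outline of Sections~3 and~4 of~\cite{Person2}.

\begin{proposition}[Adding columns in rounds]\label{prop:rounds}
Let $0<p<1$, $q=1/p$ and $0<\eps\le1/6$. Let $L$ be a positive integer, and put
\[
 K=L+\lceil2\log_q(11q/\eps)\rceil,\qquad J=\lceil2K\ln(2q)/\eps\rceil.
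\]
Let $t$ be an integer with $t\ge2J$ and $q^{t/2-2}\ge t/\eps$. Let positive integers $B_i,x_i,h_i,a_i,\ell_i$ be given for $i_0\le i\le m$, with $\sum_i\ell_i=L$, together with an integer $B_{m+1}\ge0$. Suppose that, for each $i$, the numbers $B_i,x_i,h_i,a_i$ satisfy~\eqref{eq:order} and~\eqref{eq:binom}, and that
\begin{equation}\label{eq:round}
 x_i+J\le(1-3\eps)pB_i,\qquad h_i\ge\ell_ia_i+B_{i+1}.
\end{equation}
If $G$ has density at least $p$ and $\min\{n_1,n_2\}\ge4tq^{t-L}$, then $G$ contains $K_{t,t}$.
\end{proposition}

\begin{proof}
Suppose that $G$ contains no $K_{t,t}$. By averaging over subsets of the larger class, we may assume that $n_1=n_2=n$. Since $L\le K\le J\le t/2$, we have
\begin{equation}\label{eq:nlarge}
 n\ge4tq^{t/2}\ge4t^2q^2/\eps.
\end{equation}
Call a column \emph{eligible} if its degree is at least $(1-\eps)pn$, and let $M$ be the number of such columns. From $pn^2\le Mn+(1-\eps)pn^2$ we get $M\ge\eps pn$. The density between the rows and the eligible columns is at least $p$. For a set $R$ of rows, let $C(R)$ be the set of its eligible common neighbors.

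\medskip
\noindent\textbf{The starting rectangle.}
We use dependent random choice; see~\cite{FS}. Let $T$ be a uniformly random set of $t-L$ eligible columns. By~\eqref{eq:nlarge} we have $pM\ge4t^2$. Lemma~\ref{lem:average} and Bernoulli's inequality give
\[
 \E|N(T)|\ge np^{t-L}\Bigl(1-\frac{t^2}{pM}\Bigr)\ge3t.
\]
Call a set $R$ of $t-K$ rows \emph{bad} if $|C(R)|<2t$. A bad set lies in $N(T)$ with probability at most $(2t/M)^{t-L}$. Since $t-K\ge t/2$, the expected number of bad subsets of $N(T)$ is at most
\[
 \Bigl(\frac{2\e n}t\Bigr)^{t-K}\Bigl(\frac{2tq}{\eps n}\Bigr)^{t-L}
 \le\Bigl(\frac{11q}\eps\Bigr)^t\Bigl(\frac tn\Bigr)^{K-L}
 \le\Bigl(\frac{11q}\eps\,q^{-(K-L)/2}\Bigr)^t\le1.
\]
Fix $T$ such that $|N(T)|$ exceeds the number of its bad subsets by at least $2t$. Removing one row from each bad subset leaves a set $U_0\subseteq N(T)$ with $|U_0|\ge2t$ and
\begin{equation}\label{eq:lower}
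 |C(R)|\ge2t\qquad\text{for every }R\subseteq U_0\text{ with }|R|=t-K.
\end{equation}

\medskip
\noindent\textbf{An upper bound for common neighborhoods.}
Let $S$ be any set of $t-J$ rows. Add $J$ further rows at random, one at a time and without repetition. By~\eqref{eq:nlarge}, an eligible column adjacent to all previous rows is adjacent to the next one with probability at least $(1-\eps)p-t/n\ge(1-2\eps)p$. The final set has fewer than $t$ common neighbors, so
\begin{equation}\label{eq:upper}
 |C(S)|\le t\,((1-2\eps)p)^{-J}.
\end{equation}

\medskip
\noindent\textbf{Light columns.}
At the start of round $i$ we have chosen $t-L+\sum_{j<i}\ell_j$ columns, and a set $U\subseteq U_0$ of exactly $t+B_i$ rows adjacent to all of them. For $i=i_0$ the chosen columns are those of $T$, and $U$ exists because $B_{i_0}\le t$. We drop the index $i$ from the notation.

For a column $y$, put $D_y=U\setminus N(y)$. Call an eligible column \emph{light} if $|D_y|\le B-x$, and \emph{heavy} otherwise. Order $U$ at random. Let $S$ consist of the first $t-J$ rows, and $R$ of the first $t-K$ rows.

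Condition on $S$. A heavy column in $C(S)$ has fewer than $x+J$ neighbors among the other $B+J$ rows of $U$. By~\eqref{eq:round}, these form a proportion of at most $(1-3\eps)p$, and this proportion does not increase when a neighbor is drawn. Together with~\eqref{eq:upper}, this bounds the expected number of heavy columns in $C(R)$ by
\[
 t\,((1-2\eps)p)^{-J}((1-3\eps)p)^{J-K}\le t(1-\eps)^J(2q)^K\le t(2q)^{-K}\le t/2.
\]
At most $t$ columns have been chosen so far. Let $Y$ be the set of light columns not yet chosen. Then~\eqref{eq:lower} gives
\[
 \sum_{y\in Y}\Prob(D_y\subseteq U\setminus R)\ge2t-t-t/2=t/2.
\]

\medskip
\noindent\textbf{Completing the round.}
The set $U\setminus R$ is a uniformly random $(B+K)$-subset of $U$. Let $W$ be a uniformly random $(B-h)$-subset of $U$. By Lemma~\ref{lem:compare}, the expected number of $y\in Y$ with $|D_y\setminus W|\le a$ is at least $t/2\ge\ell$. Fix $W$ for which there are $\ell$ such columns, and choose them. Delete from $U$ the set $W$ and the remaining non-neighbors of these columns. At least $t+h-\ell a\ge t+B_{i+1}$ rows are left, so the next round can begin.

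After round $m$ we have $t$ columns with at least $t$ common rows. This contradiction proves the proposition.
\end{proof}

We now choose the parameters for Theorem~\ref{thm:uniform}. Densities up to $3/4$ are included because we shall convert the result into an inequality of the form~\eqref{eq:linear}.

\begin{lemma}\label{lem:staircase}
Put $A_0=6\cdot10^6$. Let $0<p\le3/4$ and $q=1/p$, let $m,t$ be positive integers with $t\ge(A_0q\ln(2q))^m$, and put $L=m(m+3)/2$. If $G$ has density at least $p$ and $\min\{n_1,n_2\}\ge4tq^{t-L}$, then $G$ contains $K_{t,t}$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:rounds} with $\eps=1/8$ and $i_0=1$. Since $q\ge4/3$, we have $K\le L+34\le36^m$. Put
\[
 g=\lceil q\rceil,\qquad\Lambda=\lceil\ln(16q)\rceil,\qquad\Gamma=48g\Lambda.
\]
Then $4\le\Lambda\le5\ln(2q)$, and hence
\[
 K\Lambda\le J\le16K\Lambda,\qquad120q\le\Gamma\le480q\ln(2q).
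\]
Let $B_{m+1}=0$, and for $1\le i\le m$ define
\[
 a_i=J\Gamma^{m-i},\quad B_i=24g\,i\,a_i,\quad\ell_i=i+1,\quad
 h_i=\ell_ia_i+B_{i+1},\quad x_i=\lfloor pB_i/2\rfloor.
\]
The $\ell_i$ sum to $L$. We record three estimates:
\begin{gather}
 B_{i+1}\le\frac{(i+1)a_i}{2\Lambda}\le\frac{ia_i}\Lambda,\label{eq:est1}\\
 K\le J\le a_i\le h_i\le3ia_i\le\frac{pB_i}8\le\frac{x_i}2\le\frac{B_i}4,\label{eq:est2}\\
 8a_i(120q)^i\le960qJ\Gamma^{m-1}\le320K\Gamma^m\le t.\label{eq:est3}
\end{gather}
By~\eqref{eq:est3} we have $t\ge960q\,ia_i\ge B_i+K$ and $t\ge2J$. Also $q^{t/2-2}\ge8t$, since $t\ge10^6$. The rest of~\eqref{eq:order} and the first inequality in~\eqref{eq:round} follow from~\eqref{eq:est2}. The second inequality in~\eqref{eq:round} holds by definition.

It remains to check~\eqref{eq:binom}. Dropping the index $i$, we have
\[
 \frac{\binom{B+K}{B-x}}{\binom{B-h}{B-x-a}}
 =\frac{(B+K)!}{(B-h)!}\cdot\frac{(x-h+a)!}{(x+K)!}\cdot\frac{(B-x-a)!}{(B-x)!}.
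\]
By~\eqref{eq:est2} we have $B+K\le2B$, $x-h\ge pB/8$ and $B-x-a\ge B/4$. So this quotient is at most
\[
 \frac{(2B)^{h+K}}{(pB/8)^{h+K-a}(B/4)^a}=8^a(16q)^{ia+B_{i+1}+K}.
\]
By~\eqref{eq:est1} we have $(B_{i+1}+K)\ln(16q)\le ia+J\le2ia$. Since $16\e^2<120$, the quotient is at most $(8(120q)^i)^a$. By~\eqref{eq:est3}, this is at most $(t/a)^a\le\binom ta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put
\[
 L=m(m+3)/2,\qquad t_0=\lceil(2A_0q\ln(4q))^m\rceil,\qquad r=t_0-L.
\]
Then $r\ge7$. Since $\ln(4q)\le3\ln q$, we also have $9t_0\le(Aq\ln q)^m\le t$.

\medskip
\noindent\textbf{A linear inequality for $K_{t_0,t_0}$.}
We claim that $\cB_{t_0,t_0}(r,4t_0,4t_0)$ holds. Consider a graph without $K_{t_0,t_0}$ that has density $\rho$ and whose smaller class has size $n_*\ge1$. It suffices to show that
\begin{equation}\label{eq:tangent}
 \rho\le p\Bigl(1-\frac1r\Bigr)+\frac{p^{1-r}}r\cdot\frac{4t_0}{n_*}.
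\end{equation}
This is clear if $\rho<p/2$. If $p/2\le\rho\le3/4$, then Lemma~\ref{lem:staircase} applies with $\rho,t_0$ in place of $p,t$, and gives $n_*<4t_0\rho^{-r}$. By Bernoulli's inequality,
\[
 1+r(\rho/p-1)\le(\rho/p)^r<4t_0p^{-r}/n_*,
\]
which implies~\eqref{eq:tangent}. If $\rho>3/4$, the same lemma at density $3/4$ gives $n_*<4t_0(4/3)^r$. The last term in~\eqref{eq:tangent} then exceeds
\[
 \frac pr\Bigl(\frac{3q}4\Bigr)^r\ge\frac3{4r}\Bigl(\frac32\Bigr)^{r-1}\ge1.
\]
This proves the claim.

\medskip
\noindent\textbf{Passing to $K_{t,t}$.}
Apply Lemma~\ref{lem:step} $t-t_0$ times. By~\eqref{eq:sum}, the increments add up to at most $\eta\le2$. Hence $\cB_{t,t}(t-L,4t_0+2,4t_0+2)$ holds. As $L-m=m(m+1)/2$, the hypothesis of the theorem says that
\[
 \min\{n_1,n_2\}\ge(Aq\ln q)^mq^{t-L}\ge9t_0q^{t-L}>2(4t_0+2)p^{-(t-L)}.
\]
By~\eqref{eq:use}, a graph with these class sizes and no $K_{t,t}$ has density less than $p$.
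\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Choose $0<\kappa<u<p$ for which the quotient in~\eqref{eq:cp} exceeds $c$. By continuity, there is $\eps\in(0,1/6]$ such that $\theta=(1-4\eps)p$ exceeds $u$ and, with $\psi=\psi_\theta(u)$,
\[
 c':=\frac{u-\kappa}{2(\psi+\eps)\log_2(1/\kappa)}>c.
\]
Let $m$ be the largest integer with $\kappa^mt\ge(\log_2t)^3$, and let $i_0=\lceil\sqrt m\,\rceil$. Then $m\sim\log_2t/\log_2(1/\kappa)$. Put $B_i=\lfloor\kappa^it\rfloor$, and for $i_0\le i\le m$ define
\[
 x_i=\lfloor\theta B_i\rfloor,\quad h_i=\lfloor uB_i\rfloor,\quad
 a_i=\Bigl\lceil\frac{(\psi+\eps)B_i}{i\log_2(1/\kappa)}\Bigr\rceil,\quad
 \ell_i=\Bigl\lfloor\frac{h_i-B_{i+1}}{a_i}\Bigr\rfloor.
\]
All asymptotics below are for $t\to\infty$ and are uniform in $i$. We have $a_i\to\infty$ and $a_i=o(B_i)$. Moreover,
\[
 \ell_i\sim\frac{(u-\kappa)\,i\log_2(1/\kappa)}{\psi+\eps},\qquad\text{so}\qquad
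 L:=\sum_{i=i_0}^m\ell_i\sim c'(\log_2t)^2.
\]
Hence $K$ and $J$ are $O((\log_2t)^2)$, which is $o(B_i)$. For large $t$, this gives~\eqref{eq:order}, \eqref{eq:round} and the two conditions on $t$ in Proposition~\ref{prop:rounds}. By Stirling's formula,
\[
 \log_2\binom{B_i+K}{B_i-x_i}-\log_2\binom{B_i-h_i}{B_i-x_i-a_i}=(\psi+o(1))B_i.
\]
On the other hand,
\[
 \log_2\binom t{a_i}\ge a_i\log_2(t/B_i)\ge a_i\,i\log_2(1/\kappa)\ge(\psi+\eps)B_i.
\]
So~\eqref{eq:binom} holds as well. By Proposition~\ref{prop:rounds}, it suffices to have $4tp^{L-t}$ vertices in each class. For large $t$ this is at most $p^{-t+c(\log_2t)^2}$.
\end{proof}

\section{Concluding remarks and further consequences}\label{sec:closing}

Theorems~\ref{thm:density} and~\ref{thm:uniform} combine into one statement with no restriction on $t$.

\begin{corollary}[One bound for all $p$ and $t$]\label{cor:all}
Let $0<p\le1/2$, $q=1/p$ and $t\ge1$, and put $k=\lfloor2^{-24}(\log_qt)^2\rfloor$. If $G$ has density at least $p$ and $\min\{n_1,n_2\}\ge(1+10p)p^{-t+k}$, then $G$ contains $K_{t,t}$. When $q$ and $\log_qt$ both tend to infinity, one may take $k=(1/2-o(1))(\log_qt)^2$.
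\end{corollary}
\begin{proof}
Put $\mu=\log_qt$ and $\gamma=\log_q(A\ln q)$, so that $0<\gamma\le31$. Let $m=\lfloor\mu/(1+\gamma)\rfloor$. If $m<124$, then $\mu<2^{12}$ and $k=0$, and Theorem~\ref{thm:density} applies. Otherwise Theorem~\ref{thm:uniform} lowers the exponent by
\[
 m(m+1)/2-\gamma m\ge m^2/4\ge2^{-14}\mu^2.
\]
The last statement follows because $\gamma\to0$ as $q\to\infty$.
\end{proof}

In particular, $(1+o(1))p^{-t}$ vertices suffice as $t\to\infty$, uniformly in $p\le1/2$. Indeed, $(1+10p)p^k<1$ if $k\ge3$, while $k\le2$ forces $p\le t^{-\Omega(1)}$.

\begin{corollary}[Many colors]\label{cor:q}
For all integers $q\ge2$ and $t\ge1$ we have $b_q(t)\le q^t+10q^{t-1}$. If $m$ is a positive integer with $t\ge(Aq\ln q)^m$, then $b_q(t)\le\lceil(A\ln q)^mq^{t-m(m+1)/2}\rceil$.
\end{corollary}
\begin{proof}
Some color has density at least $1/q$, so Theorems~\ref{thm:density} and~\ref{thm:uniform} apply to it.
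\end{proof}

The linear inequality also gives a form of~\eqref{eq:furedi} whose second coefficient decreases with $t$.

\begin{corollary}[Zarankiewicz numbers]
If $t\ge2$ and $n\ge2^t$, then
\[
 z(n,n;t,t)\le n^{2-1/t}+\frac{10}t\,n^{2-2/t}.
\]
\end{corollary}
\begin{proof}
Use~\eqref{eq:final-linear} with $s=t$ and $p=n^{-1/t}\le1/2$. The right side of~\eqref{eq:linear} is then at most $pn^2(1-1/t)+pn^2(1+10p)/t$.
\end{proof}

Among constants that are independent of $t$, the factor $1+2p+4p/(1-p)$ given by Theorem~\ref{thm:density} has the right behavior at both ends of the interval $(0,1)$. The incidence graph of a projective plane of order $r$ has no $K_{2,2}$. Its classes have size $n=r^2+r+1$ and its density is $p=(r+1)/n$, so that $np^2=1+pr/(r+1)$. As $p\to1$, the graph $K_{t-1,t-1}$ with $t=\lfloor1/(1-p)\rfloor$ shows that a factor of order $1/(1-p)$ is needed.

We have not been able to prove the most desirable statement, namely that $b_2(t)\le(2-\eps)^t$ for some $\eps>0$. For two colors the argument above has $O(\log t)$ rounds of $O(\log t)$ columns each, so a larger order of saving needs another idea. We also do not improve the leading constant in~\eqref{eq:furedi} when $t$ is fixed and $n\to\infty$.

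\end{document}
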